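\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Kb}{\overline{K}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}

\title[Okutsu sequences and Okutsu frames]
{A short proof of the equivalence between Okutsu sequences and Okutsu frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\theta$ be algebraic over a Henselian valued field. Nart's theorem says
that the Okutsu sequences of $\theta$ correspond to the Okutsu frames of its
minimal polynomial, with no hypothesis on rank, separability or defect. We
derive it from one identity of Krasner type: the weight of an irreducible
polynomial is an explicit, strictly increasing function of its distance to
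$\theta$. The proof needs no separable approximation, Newton polygons or
recursion. We also show that a normalization, omitted from the original
statement, is sometimes needed: polynomials of equal weight must be listed
only once. This removes fewer than $\deg\theta$ polynomials.
\end{abstract}

\maketitle

\section{The theorem}

Let $(K,v)$ be a Henselian valued field. Write $v$ also for its unique
extension to an algebraic closure $\Kb$, and let $\Gamma=v(\Kb^*)$, a
divisible ordered group. By uniqueness of the extension,
\begin{equation}\label{inv}
v\circ\sigma=v\qquad\text{for all }\sigma\in\Aut(\Kb/K).
\end{equation}
Let $\Irr(K)$ be the set of monic irreducible polynomials in $K[x]$, and let
$f_\beta\in\Irr(K)$ be the minimal polynomial of $\beta\in\Kb$. Put
$\deg\beta=\deg f_\beta$. We write $Z(f)$ for the multiset of roots of $f$ in
$\Kb$, so sums over $Z(f)$ count multiplicities. Recall that $\Aut(\Kb/K)$
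acts transitively on the roots of any $f\in\Irr(K)$, separable or not.

Fix $\theta\in\Kb$ of degree $n>1$, and let $F=f_\theta$. For $\beta\in\Kb$
and monic nonconstant $g\in K[x]$, define the following elements of
$\Gamma\cup\{\infty\}$:
\[
\rho(\beta)=v(\theta-\beta),\qquad
d(g)=\max_{\beta\in Z(g)}\rho(\beta),\qquad
w(g)=\frac{v(g(\theta))}{\deg g}.
\]
One calls $d(g)$ the \emph{distance} and $w(g)$ the \emph{weight} of $g$. We
always have $\rho(\beta)\le d(f_\beta)$. If equality holds, we call $\beta$ a
\emph{nearest root} (of $f_\beta$). For $1<m\le n$, put
\[
V_m=\{\rho(\beta):\deg\beta<m\},\qquad
W_m=\{w(g): g\text{ monic},\ 1\le\deg g<m\}.
\]

The next two definitions are those of \cite{Nart}. In both,
$1=m_0<m_1<\dots<m_r=n$ are integers, and the axioms are required for all
$0\le\ell<r$.

\medskip
An \emph{Okutsu sequence} of $\theta$ is a list $[A_0,\dots,A_r]$, where
$A_\ell\subseteq\Kb$ consists of elements of degree $m_\ell$ and
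$A_r=\{\theta\}$, such that:
\begin{itemize}
\item[(OS0)] if $\deg\beta<m_{\ell+1}$, then $\rho(\beta)\le\rho(\alpha)$ for
some $\alpha\in A_\ell$;
\item[(OS1)] if $V_{m_{\ell+1}}$ has a maximum, then $\#A_\ell=1$;
\item[(OS2)] otherwise, $A_\ell$ is totally ordered by $\rho$, that is, $\rho$
is injective on $A_\ell$;
\item[(OS3)] $\rho(\alpha)<\rho(\gamma)$ for all $\alpha\in A_\ell$ and
$\gamma\in A_{\ell+1}$.
\end{itemize}

\medskip
An \emph{Okutsu frame} of $F$ is a list $[\Phi_0,\dots,\Phi_r]$, where
$\Phi_\ell\subseteq\Irr(K)$ consists of polynomials of degree $m_\ell$ and
$\Phi_r=\{F\}$, such that:
\begin{itemize}
\item[(OF0)] if $g$ is monic and $1\le\deg g<m_{\ell+1}$, then
$w(g)\le w(\phi)$ for some $\phi\in\Phi_\ell$;
\item[(OF1)] if $W_{m_{\ell+1}}$ has a maximum, then $\#\Phi_\ell=1$;
\item[(OF2)] otherwise, $\Phi_\ell$ is totally ordered by $w$, that is, $w$ is
injective on $\Phi_\ell$;
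\item[(OF3)] $w(\phi)<w(\psi)$ for all $\phi\in\Phi_\ell$ and
$\psi\in\Phi_{\ell+1}$.
\end{itemize}

\begin{theorem}\label{main}\leavevmode
\begin{itemize}
\item[(a)] Let $[A_0,\dots,A_r]$ be an Okutsu sequence of $\theta$, and put
$\Phi_\ell=\{f_\alpha:\alpha\in A_\ell\}$. Then $[\Phi_0,\dots,\Phi_r]$
satisfies \textup{(OF0)}, \textup{(OF1)} and \textup{(OF3)}. It is an Okutsu
frame of $F$ once each weight is listed only once, that is, after keeping in
each $\Phi_\ell$ any one polynomial of each weight that occurs.
\item[(b)] Let $[\Phi_0,\dots,\Phi_r]$ be an Okutsu frame of $F$. For each
$\phi\in\Phi_\ell$ choose any nearest root $\alpha_\phi$ of $\phi$, and put
$A_\ell=\{\alpha_\phi:\phi\in\Phi_\ell\}$. Then $[A_0,\dots,A_r]$ is an Okutsu
sequence of $\theta$.
\end{itemize}
\end{theorem}

This is the main theorem of Nart \cite[Theorem 3.4]{Nart}, except that his
statement does not mention repeated weights. If (OF2) is read as a
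normalization, or as allowing ties, then Theorem~\ref{main} is exactly his
theorem. If (OF2) is read strictly, as above, then the clause on repeated
weights is necessary: without it, (a) is false (Example~\ref{ex}).

\subsection*{Previous work}
Okutsu sequences originate in \cite{Ok}. They were related to Mac Lane's
theory, for discrete valuations of rank one, by Gu\`ardia, Montes and Nart
\cite{GMN}. Moraes de Oliveira \cite[\S2]{Mo} proved Theorem~\ref{main} when
$K(\theta)/K$ is defectless, in which case all $A_\ell$ and $\Phi_\ell$ are
singletons; see also \cite{MB}. Frames in the presence of defect were
introduced in \cite{AGNR} and shown there to be equivalent to
Mac Lane--Vaqui\'e chains. A consequence of that equivalence and
Theorem~\ref{main} is that Okutsu sequences and Mac Lane--Vaqui\'e chains have
the same length. Nart and Novacoski \cite{NN} extended this consequence to
arbitrary valued fields, using other structure results.

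The only earlier proof of the general correspondence that I know is Nart's,
which builds on \cite{Mo}. It first perturbs inseparable polynomials to
separable ones and tracks their roots with a Newton polygon
\cite[Lemma 2.3, Corollaries 2.4--2.6]{Nart}. It then compares two separable
irreducible polynomials by summing inequalities over a finite Galois group
\cite[Proposition 2.7]{Nart}. Finally, it treats the cases with and without a
maximum separately \cite[Lemmas 3.5, 3.6]{Nart}, and builds a sequence and a
frame together by descending recursion on the degree.

\subsection*{What is new}
We replace all of these steps by the identity of Lemma~\ref{key}, after which
the axioms can be compared directly. The simplification comes from evaluating
$F$ at a root of $f$, instead of $f$ at $\theta$. The weights of all
irreducible polynomials then become sums over the same multiset $Z(F)$, and
repeated roots cause no difficulty.

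The idea behind the identity is classical. For polynomials of equal degree
over a $p$-adic field, it is Krasner's formula for the distance between two
polynomials \cite{Kr}; see \cite[\S4]{PR} and \cite[\S3]{Yo}. Up to the factor
$1/n$, the Herbrand-type function $H$ below also appears in the theory of
R\"uth's diskoids; see \cite[\S3]{Fa}. What is new here is its use to prove
Theorem~\ref{main}, and the analysis of repeated weights in
Section~\ref{ties}. The proof of Theorem~\ref{main} is wholly contained in
Section~\ref{proof}, and uses no result from the papers cited.

\section{The proof}\label{proof}

Define $H\colon\Gamma\cup\{\infty\}\to\Gamma\cup\{\infty\}$ by
\[
H(u)=\frac1n\sum_{\theta'\in Z(F)}\min\{u,\,v(\theta-\theta')\}.
\]
Every summand is nondecreasing in $u$ and finite for finite $u$, and a summand
with $\theta'=\theta$ equals $u$. Hence \emph{$H$ is strictly increasing}.

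\begin{lemma}\label{key}
For every $f\in\Irr(K)$ we have $w(f)=H(d(f))$. In particular, for
$f,g\in\Irr(K)$ we have $w(f)\le w(g)$ if and only if $d(f)\le d(g)$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a nearest root of $f$, and put $u=v(\theta-\alpha)=d(f)$. Sum
$v(\theta'-\alpha')$ over $\theta'\in Z(F)$ and $\alpha'\in Z(f)$ in the two
possible orders. By \eqref{inv}, this gives
$n\,v(f(\theta))=(\deg f)\,v(F(\alpha))$. Thus
\[
w(f)=\frac{v(F(\alpha))}{n}=\frac1n\sum_{\theta'\in Z(F)}v(\theta'-\alpha),
\]
and it remains to check that $v(\theta'-\alpha)=\min\{u,v(\theta-\theta')\}$.
If $v(\theta-\theta')<u$, this is the equality case of the ultrametric
inequality. Otherwise that inequality gives $v(\theta'-\alpha)\ge u$, while,
writing $\theta'=\sigma\theta$, we have
$v(\theta'-\alpha)=v(\theta-\sigma^{-1}\alpha)\le d(f)=u$.
\end{proof}

For $1<m\le n$, let $D_m=\{d(f):f\in\Irr(K),\ \deg f<m\}$. Then
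\begin{equation}\label{cof}
D_m\text{ is a cofinal subset of }V_m,\qquad
H(D_m)\text{ is a cofinal subset of }W_m.
\end{equation}
The first claim holds because $d(f)$ is attained at a root of $f$, and
$\rho(\beta)\le d(f_\beta)$. The second follows from Lemma~\ref{key}, because
the weight of a monic polynomial is a weighted average of the weights of its
irreducible factors, and so is at most the largest of them.

A totally ordered set has a maximum if and only if a given cofinal subset
does. Since $H$ is strictly increasing, \eqref{cof} gives
\begin{equation}\label{max}
V_m\text{ has a maximum}\iff W_m\text{ has a maximum}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Both constructions preserve degrees. They also give the right last term, since
$f_\theta=F$ and $\theta$ is the only nearest root of $F$. Fix $\ell<r$ and
put $m=m_{\ell+1}$.

(a) Let $u\in D_m$. By (OS0) there is $\alpha\in A_\ell$ with
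$u\le\rho(\alpha)\le d(f_\alpha)$, so that $H(u)\le w(f_\alpha)$. As $H(D_m)$
is cofinal in $W_m$, this proves (OF0). Axiom (OF1) follows from (OS1) and
\eqref{max}. For (OF3), let $\phi\in\Phi_\ell$ and $\gamma\in A_{\ell+1}$.
Since $d(\phi)\in V_m$, axioms (OS0) and (OS3) give $\alpha\in A_\ell$ with
\[
d(\phi)\le\rho(\alpha)<\rho(\gamma)\le d(f_\gamma).
\]
Hence $w(\phi)<w(f_\gamma)$. Finally, keeping one polynomial of each weight
gives (OF2). It preserves the other axioms, because it leaves the sets
$w(\Phi_\ell)$ and all singletons unchanged.

(b) The map $\phi\mapsto\alpha_\phi$ is a bijection $\Phi_\ell\to A_\ell$, and
$w(\phi)=H(\rho(\alpha_\phi))$ for every $\phi$ in the frame. Together with
\eqref{max}, this turns (OF1), (OF2), (OF3) into (OS1), (OS2), (OS3). For
(OS0), let $\deg\beta<m$. By (OF0) there is $\phi\in\Phi_\ell$ with
$w(f_\beta)\le w(\phi)$. Hence
$\rho(\beta)\le d(f_\beta)\le d(\phi)=\rho(\alpha_\phi)$.
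\end{proof}

\section{Repeated weights}\label{ties}

This section is not needed for the proof above. It shows that the
normalization in Theorem~\ref{main}(a) changes very little, but cannot be
omitted.

\begin{proposition}\label{few}
In Theorem~\textup{\ref{main}(a)}, nothing is removed from $\Phi_\ell$ if
$A_\ell$ is a singleton or consists of nearest roots. In general, at most
$n-1$ elements of $A=A_0\cup\dots\cup A_r$ are not nearest roots, and at most
$n-1$ polynomials are removed in total.
\end{proposition}

\begin{proof}
The sets $A_\ell$ are nonempty by (OS0), so (OS1)--(OS3) show that $\rho$ is
injective on $A$. Suppose that $\alpha\in A$ is not a nearest root. Then, for
some $\sigma\in\Aut(\Kb/K)$,
\[
v(\theta-\sigma\alpha)>\rho(\alpha)=v(\sigma\theta-\sigma\alpha).
\]
Hence $\rho(\alpha)=v(\theta-\sigma\theta)$ and $\sigma\theta\ne\theta$. There
are at most $n-1$ such values, so there are at most $n-1$ such $\alpha$.

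If $\alpha\in A$ is a nearest root, then $w(f_\alpha)=H(\rho(\alpha))$. So
distinct nearest roots in $A$ give distinct weights. Among $k$ polynomials of
equal weight in $\Phi_\ell$, at least $k-1$ therefore come from elements of
$A_\ell$ that are not nearest roots. Thus the number of polynomials removed
from $\Phi_\ell$ is at most the number of such elements. The assertion about
singletons is trivial.
\end{proof}

\begin{example}\label{ex}
We construct an Okutsu sequence whose minimal polynomials violate (OF2). The
base field is the classical one, going back to F.~K.~Schmidt, whose completion
contains an inseparable element.

The set $t^2+t^3\F_2[[t]]$ is uncountable, so it contains a series
\[
s=t^{e_1}+t^{e_2}+\cdots,\qquad 2=e_1<e_2<\cdots,
\]
that is transcendental over $\F_2(t)$. Let $K$ be the field of all elements of
$\F_2(\!(t)\!)$ that are separable algebraic over $K_0=\F_2(t,s^2)$, with the
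$t$-adic valuation. Then $K$ is Henselian: a simple root supplied by Hensel's
lemma in $\F_2[[t]]$ is separable over $K$, so it lies in $K$. We take $\Kb$
inside an algebraic closure of $\F_2(\!(t)\!)$. Here $\Gamma=\mathbb Q$.

Let $a$ be a root of the Eisenstein polynomial $x^2+tx+t$. Then $v(a)=1/2$,
and the other root is $a+t$. Put $\theta=a+s$. Since $\theta^2=ta+t+s^2$, we
have $K(\theta)=K(a,s)$. The element $s$ is purely inseparable of degree $2$
over $K_0$, while $K(a)/K_0$ is separable. So $s\notin K(a)$, and $n=4$.

Let $s_j=t^{e_1}+\dots+t^{e_j}\in K$, with $s_0=0$, and let $b=a+t+t^3$. The
sets
\[
A_0=\{0\},\qquad A_1=\{b\}\cup\{a+s_j:j\ge0\},\qquad A_2=\{\theta\}
\]
have degrees $1,2,4$, and
\[
\rho(0)=\tfrac12,\qquad\rho(b)=1,\qquad\rho(a+s_j)=e_{j+1}\ge2 .
\]
This gives (OS2) and (OS3). For $c\in K$ we have
$v(s-c)\in\mathbb Z\cup\{\infty\}$, so
$\rho(c)=\min\{1/2,v(s-c)\}\le\rho(0)$. Moreover, the $e_j$ are cofinal in
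$\Gamma$. These two facts give (OS0). The second also shows that $V_4$ has no
maximum, so (OS1) holds. Thus $[A_0,A_1,A_2]$ is an Okutsu sequence of
$\theta$.

Both $a$ and $b$ lie in $A_1$. The roots of $f_a$ are $a$ and $a+t$, and those
of $f_b$ are $a+t^3$ and $a+t+t^3$. So $f_a\ne f_b$. In each case $\rho$ takes
the values $2$ and $1$ on the two roots, and therefore
\[
w(f_a)=w(f_b)=\tfrac32 .
\]
By \eqref{max}, $W_4$ has no maximum. Hence
$\Phi_1=\{f_\alpha:\alpha\in A_1\}$ violates (OF2).
\end{example}

The normalization changes neither the length $r$ nor the degrees $m_\ell$.
After it, $\Phi_\ell$ is a singleton exactly when $A_\ell$ is, by \eqref{max}
and the axioms (OS0), (OS1), (OF0), (OF1). So the consequences for
Mac Lane--Vaqui\'e chains drawn in \cite[Corollary 3.7]{Nart} are unaffected.

\begin{thebibliography}{99}

\bibitem{AGNR} M.~Alberich-Carrami\~nana, J.~Gu\`ardia, E.~Nart and J.~Ro\'e,
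\emph{Okutsu frames of irreducible polynomials over henselian fields},
arXiv:2111.02811.

\bibitem{Fa} X.~Faber, \emph{Ramified approximation and semistable reduction},
arXiv:2407.12089.

\bibitem{GMN} J.~Gu\`ardia, J.~Montes and E.~Nart, \emph{Okutsu invariants and
Newton polygons}, Acta Arith. \textbf{145} (2010), 83--108; arXiv:0911.0286.

\bibitem{Kr} M.~Krasner, \emph{Nombre des extensions d'un degr\'e donn\'e d'un
corps $\mathfrak p$-adique}, in: Les tendances g\'eom\'etriques en alg\`ebre
et th\'eorie des nombres, CNRS, Paris, 1966, 143--169.

\bibitem{MB} S.~Mavi and A.~Bishnoi, \emph{On chains associated with abstract
key polynomials}, arXiv:2204.06428.

\bibitem{Mo} N.~Moraes de Oliveira, \emph{Invariants of algebraic elements
over henselian fields}, arXiv:1903.09134.

\bibitem{Nart} E.~Nart, \emph{Okutsu sequences in Henselian valued fields},
arXiv preprint, July 2024.

\bibitem{NN} E.~Nart and J.~Novacoski, \emph{Depth of extensions of
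valuations}, arXiv:2503.00850.

\bibitem{Ok} K.~Okutsu, \emph{Construction of integral basis I, II}, Proc.
Japan Acad. Ser. A \textbf{58} (1982), 47--49, 87--89.

\bibitem{PR} S.~Pauli and X.-F.~Roblot, \emph{On the computation of all
extensions of a $p$-adic field of a given degree}, Math. Comp. \textbf{70}
(2001), 1641--1659.

\bibitem{Yo} M.~Yoshida, \emph{An ultrametric space of Eisenstein polynomials
and ramification theory}, arXiv:1105.5221.

\end{thebibliography}

\end{document}
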